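\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}[section]
\newtheoremrep{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Max}{\textsf{Max}}
\newcommand{\Min}{\textsf{Min}}

\title{Lattice-Theoretical Strategy Iteration in Polynomially Many Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldan, Eggert, K\"onig and Padoan proved that strategy iteration computes least fixpoints of non-expansive functions over complete MV-chains, in a number of iterations bounded by the number of strategies. We give deterministic rules for choosing the improvements that reduce this exponential bound to a weakly polynomial one. The rules change one action at a time and see only the values of the strategies visited and the actions that improve on them. With $n$ positions and $m$ actions, $O(mn^2\log(nk))$ iterations suffice on the chain $\{0,\dots,k\}$. There, non-expansiveness can be dropped, at the price of a factor linear in the number of jumps of the actions, and this factor is unavoidable. On $[0,1]$ we obtain the exact least fixpoint with logarithmic dependence on a numerical parameter. With at most $d$ actions per position, we also replace the bound $d^n$ by $nd(1+2n\ln d)^n$, which involves no such parameter. The bounds count iterations, not the time spent choosing them. A bound polynomial in $n$ and $m$ alone remains open.
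\end{abstract}

\section{Introduction}

A strategy iteration algorithm keeps a strategy for one player, computes its value against the best reply, and moves to a better strategy for as long as there is one. Baldan, Eggert, K\"onig and Padoan~\cite{BEKP} showed that the scheme does not depend on any particular game. It computes the least fixpoint $\mu f$ of a non-expansive function $f$ over a complete MV-chain, once $f$ is written at each position $y$ as the maximum, or the minimum, of a finite set $H(y)$ of functions. We call these functions \emph{actions}. Their theorems leave the choice of improvements open, and the resulting bound on the number of iterations is $\prod_y|H(y)|$.

We ask how far a good choice can reduce this number. A rule that already knows an optimal strategy needs only one improvement per position, so the question is about what the rule may know. Our rules know only what the iteration has revealed: the values of the strategies visited and, for each of these, the list of improving actions. Throughout, $n$ is the number of positions, $m$ the total number of actions and $d$ the largest number of actions at one position.

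\subparagraph*{Motivating example.}
In a simple stochastic game~\cite{Condon}, a strategy of player \Max{} fixes a successor for each of his states, and its value $v$ can be found by linear programming. Let $z$ be the value of the game, and consider a state where the deficit $z-v$ is largest. No successor has a larger deficit, so the optimal move at this state is at least as good at $v$ as the current one. It is strictly better if $v\neq z$ and ties between states are broken suitably.

Since $z$ is unknown, we put a guess $x$ in its place. We always switch at a state where $x-v$ is largest, and never return to a move that has been found useless there. After fewer than $m$ switches some state $y$ runs out of moves. This refutes the guess $x$, and with it every guess $p$ for which $p-x$ is largest at $y$. If $x$ is central among the remaining guesses, a fraction $1/(n+1)$ of them disappears.

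\medskip

The argument needs only a finite set that contains a good guess. Different choices of this set give the first four bounds below for iteration from below. The fifth has a separate proof.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
chain & actions & iterations & Theorem\\
\hline\hline
$\{0,\dots,k\}$ & non-expansive & $O(mn^2\log(nk))$ & \ref{th:finite}\\
$\{0,\dots,k\}$ & monotone, $s$ jumps & $O((s+1)mn^2\log(nk))$ & \ref{th:finite}\\
$[0,1]$ & non-expansive, margin $\varepsilon$ & $O(mn^2\log(1/\varepsilon))$ & \ref{th:margin}\\
$[0,1]$ & non-expansive, horizon $T$ & $O(m^2n^2\log(2T))$ & \ref{th:horizon}\\
either & non-expansive & $nd\,(1+2n\ln d)^n$ & \ref{th:free}\\
\hline
\end{tabular}
\end{center}
In every case the result is exactly $\mu f$. For non-expansive actions our algorithms are runs of the algorithm from below of~\cite{BEKP}. Every monotone decomposition over a finite chain has finitely many jumps, and every non-expansive one over $[0,1]$ has a margin. For contractions with factor $\gamma$ the horizon is $\lceil 1/(1-\gamma)\rceil$; the rule for the horizon also reads the size of the largest improvement.

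For comparison, the best general bound we know for earlier rules is randomised and subexponential, $e^{O(\sqrt{n\ln(m/n)})}$~\cite{Zwick}, and the classical bound for discounted games is $O(\frac m{1-\gamma}\log\frac n{1-\gamma})$~\cite{HMZ}. Central query points come from the work of Chen, Li and Yannakakis on contractions~\cite{CLY}. Their algorithm, like the recent polynomial-time one~\cite{OpenAI,Fearnley}, evaluates $f$ at points of its own choosing. The point here is that the values of an improving sequence of strategies can replace these evaluations.

Two limits should be stated at once. First, our rules take exponential time to choose a switch, so we claim no new running time for any explicitly given game. Second, we do not obtain a bound polynomial in $n$ and $m$ alone. Theorem~\ref{th:free} is what we can prove without numerical parameters.

After fixing notation in \S\ref{se:prelim}, we present the rules in \S\ref{se:guided}, including one for iteration from above. They are applied to energy games in \S\ref{se:energy} and to stochastic games in \S\ref{se:stochastic}. Related work is discussed in \S\ref{se:conclusion}, and the proofs are collected in the appendix.

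\section{Preliminaries on chains, decompositions and switches}
\label{se:prelim}

Up to isomorphism, a complete MV-chain $\M$ is either $K=\{0,\dots,k\}$ or $[0,1]$~\cite{CDM}, and we regard it as a set of reals. Let $Y$ be a set of $n\ge1$ positions. Vectors are ordered pointwise, with join $\sqcup$ and meet $\sqcap$. A number stands for a constant vector, and $1_S$ is the indicator of $S\subseteq Y$. We write $a\ominus b=(a-b)\sqcup0$ and $\norm a=\max_y a(y)$. The least fixpoint $\mu g$ of a monotone $g\colon\M^Y\to\M^Y$ is also its least \emph{pre-fixpoint}, i.e., the least $a$ with $g(a)\le a$.

A function $h\colon\M^Y\to\M$ is \emph{non-expansive} if for all $a,b\in\M^Y$ and all real $t\ge0$
\begin{equation}\label{eq:ne}
b\le a+t\quad\Longrightarrow\quad h(b)\le h(a)+t .
\end{equation}
A \emph{max-decomposition} $H$ of $f\colon\M^Y\to\M^Y$ assigns to each $y$ a finite non-empty set $H(y)$ of monotone functions $\M^Y\to\M$ such that $f(a)(y)=\max_{h\in H(y)}h(a)$. It is non-expansive if all its actions are. A \emph{strategy} $C$ selects an action $C(y)\in H(y)$ for each $y$, and $f_C(a)(y)=C(y)(a)$. Min-decompositions are defined dually. Until \S\ref{se:above}, $H$ is a max-decomposition of $f$.

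\begin{definition}[switch]
The iteration maintains a strategy $C$ and a \emph{value} $v$. Initially $C$ is arbitrary and $v=\mu f_C$. An action $h\in H(y)$ is \emph{improving} at $v$ if $h(v)>v(y)$. A \emph{switch} to such an action replaces $C$ by $C'=C[y\mapsto h]$ and $v$ by $\mu(f_{C'}\sqcup v)$.
\end{definition}

Continuing from the old value, as in~\cite{GS}, makes sense for all monotone actions. In the non-expansive case it changes nothing: a switch is then a stable max-improvement in the sense of~\cite{BEKP}, and the last claim below is proved there. We include a short proof.

\begin{lemmarep}[switches increase the value]
\label{le:switch}
Values increase strictly and stay below $\mu f$. An action of the current strategy is never improving, and $v=\mu f$ if and only if no action is improving. If $H$ is non-expansive, then $v=\mu f_C$ at all times.
\end{lemmarep}

\begin{proof}
Initially $f_C(v)=v\le\mu f$, since $f_C\le f$. After a switch to $h\in H(y)$, the new value $v'$ satisfies $v\le v'$ and $f_{C'}(v')\le v'$, and $v'(y)\ge h(v')\ge h(v)>v(y)$. Also $v'\le\mu f$, because $\mu f$ is a pre-fixpoint of $f_{C'}\sqcup v$. No action is improving exactly when $f(v)\le v$, which for $v\le\mu f$ means $v=\mu f$.

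Let $H$ be non-expansive, $v=\mu f_C$ and $w=\mu f_{C'}$. It suffices to show $v\le w$, since then $v'=w$. Suppose that $t=\max(v-w)>0$, and let $S$ be the set where this maximum is attained. By~\eqref{eq:ne}, $w(y)=h(w)\ge h(v)-t>v(y)-t$, so $y\notin S$. Choose $\delta\in\M$ with $0<\delta\le t$ and $v-w\le t-\delta$ outside $S$. Then $u=v-\delta1_S$ lies in $\M^Y$ and $u\le w+t-\delta$. For $i\in S$ we get $C(i)(u)=C'(i)(u)\le w(i)+t-\delta=u(i)$. For $i\notin S$ we get $C(i)(u)\le v(i)=u(i)$. So $u$ is a pre-fixpoint of $f_C$ strictly below $\mu f_C$, a contradiction.
\end{proof}

\section{Guided strategy iteration}
\label{se:guided}

We first describe a procedure that works for any finite set of candidate vectors and any monotone actions. We then choose the candidates, separately for the two kinds of chain.

\subsection{Probes and sweeps}

Add an extra position $*$, put $Y_*=Y\cup\{*\}$, and extend each vector in $\R^Y$ by $0$ at $*$. For $a,b\in\R^{Y_*}$ let
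\[
\Top(a,b)=\{y\in Y_*\mid a(y)-b(y)=\max(a-b)\}.
\]
This set is unchanged if a constant is added to $a$ or to $b$. For $a,b\in\R^Y$ we have $*\in\Top(a,b)$ if and only if $a\le b$. Since $a-c=(a-b)+(b-c)$,
\begin{equation}\label{eq:trans}
\Top(a,b)\cap\Top(b,c)\subseteq\Top(a,c).
\end{equation}

The next lemma is a known property of tropical medians~\cite{CJ}.

\begin{lemmarep}[probes exist]
\label{le:probe}
Every finite non-empty $P\subseteq\R^Y$ has a \emph{probe}: a vector $x\in\R^Y$ such that, for each $y\in Y_*$, at least $|P|/(n+1)$ elements $p\in P$ satisfy $y\in\Top(p,x)$.
\end{lemmarep}

\begin{proof}
For $x\in\R^{Y_*}$ let
\[
F(x)=\sum_{p\in P}\Big(\max(p-x)-\frac1{n+1}\sum_{y\in Y_*}(p(y)-x(y))\Big).
\]
Each term is at least $(\max(p-x)-\min(p-x))/(n+1)$. So $F$ is continuous, invariant under adding constants, and tends to infinity on the subspace $x(*)=0$. It therefore has a global minimiser $x$ in this subspace. Lowering $x(y)$ by a small $\eta>0$ changes $F$ by $\eta\,(|\{p\in P\mid y\in\Top(p,x)\}|-|P|/(n+1))$, and this cannot be negative.
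\end{proof}

The procedure \Sweep{} is shown in Fig.~\ref{fi:sweep}. One pass through steps (a)--(e) is a \emph{round}, and $R(y)$ collects the actions rejected at $y$ in the current round. The probe is only compared with values. No action is ever evaluated at it.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{while} $P\neq\emptyset$
\begin{itemize}
\item[(a)] choose a probe $x$ for $P$; set $R(y):=\emptyset$ for all $y\in Y$
\item[(b)] choose $y\in\Top(x,v)$; \textbf{if} $y=*$ \textbf{goto} (e)
\item[(c)] add to $R(y)$ all actions in $H(y)$ that are not improving at $v$
\item[(d)] \textbf{if} $R(y)\neq H(y)$, switch to any $h\in H(y)\setminus R(y)$, update $v$ and \textbf{goto} (b)
\item[(e)] remove from $P$ all $p$ with $y\in\Top(p,x)$
\end{itemize}
\end{minipage}}
\caption{The procedure $\Sweep(P)$, started from the current strategy and value $v$.}
\label{fi:sweep}
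\end{figure}

\begin{definition}[guide]
Let $p\in\R^Y$ and let $D$ be a strategy. The pair $(p,D)$ is a \emph{guide} at $v$ if $p\le v$ or $D(y)$ is improving at $v$ for every $y\in\Top(p,v)$.
\end{definition}

\begin{theoremrep}[sweeps overtake guides]
\label{th:sweep}
$\Sweep(P)$ makes at most $(m-n)(1+(n+1)\ln|P|)$ switches. If $p\in P$ and $(p,D)$ is a guide at every value visited during the sweep, then the final value is at least $p$.
\end{theoremrep}

\begin{proof}
Within a round, each execution of (c) at $y$ adds the current action $C(y)$ to $R(y)$. This action is new to $R(y)$: either $R(y)$ was empty, or $C(y)$ was chosen outside $R(y)$ when $y$ was last considered. So a round makes at most $|H(y)|-1$ switches at $y$, and at most $m-n$ in all. By Lemma~\ref{le:probe}, at most $|P|e^{-q/(n+1)}$ candidates remain after $q$ rounds. Hence there are at most $1+(n+1)\ln|P|$ rounds.

Consider the round in which $p$ is removed, so that $y\in\Top(p,x)$ in step (e). If $y=*$, then $p\le x\le v$. Otherwise $R(y)=H(y)$. So $D(y)$ was not improving at some value $v'$ of this round with $y\in\Top(x,v')$. By~\eqref{eq:trans}, $y\in\Top(p,v')$, and the definition of a guide forces $p\le v'$. Later values are only larger.
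\end{proof}

\subsection{Strategy iteration from below: finite chains}

Let $\M=K$. We measure the failure of non-expansiveness as follows.

\begin{definition}[jumps]
A set $J\subseteq Y\times\{1,\dots,k\}$ divides $K^Y$ into \emph{cells}: $a$ and $b$ share a cell if $a(y)\ge c\Leftrightarrow b(y)\ge c$ for all $(y,c)\in J$. We say that $H$ has $s$ \emph{jumps} if, for some $J$ of size $s$, all actions satisfy~\eqref{eq:ne} whenever $a$ and $b$ share a cell.
\end{definition}

Thus $s=0$ is the non-expansive case, and every decomposition has $nk$ jumps. The natural guide is the least fixpoint itself, but ties in $\Top$ have to be broken in the right order. The order comes from the fact that a least fixpoint has no vicious cycles in the sense of~\cite{Upside}.

\begin{lemmarep}[breaking ties]
\label{le:ties}
Let $g\colon K^Y\to K^Y$ be monotone, $z=\mu g$ and $S_1\subseteq\{y\mid z(y)>0\}$. Then $S_1$ can be listed as $y_1,\dots,y_r$ so that $g(z-1_{S_i})(y_i)=z(y_i)$ for all $i$, where $S_i=\{y_i,\dots,y_r\}$. Put $\tilde z=z-\sum_i\frac i{n+1}1_{\{y_i\}}$. If $b\in K^Y$ and $t=\max(z-b)$ is positive and attained only in $S_1$, then for some $i$
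\[
\Top(\tilde z,b)=\{y_i\},\qquad z(y_i)=b(y_i)+t,\qquad z-1_{S_i}\le b+t-1 .
\]
\end{lemmarep}

\begin{proof}
For non-empty $S\subseteq S_1$, the vector $z-1_S$ is not a pre-fixpoint of $g$. As $g(z-1_S)\le z$, some $y\in S$ has $g(z-1_S)(y)=z(y)$. Removing such elements one at a time gives the list.

Let $S$ be the set where $z-b=t$. At $y_i\in S$ the vector $\tilde z-b$ equals $t-i/(n+1)>t-1$. Elsewhere, including $*$, it is at most $t-1$. So $\Top(\tilde z,b)=\{y_i\}$ for the least $i$ with $y_i\in S$. Then $S\subseteq S_i$, which gives the last inequality.
\end{proof}

Let $P_K$ consist of all vectors in $[0,k]^Y$ whose entries are multiples of $1/(n+1)$.

\begin{lemmarep}[guides on finite chains]
\label{le:guide-finite}
Let $a\le u$ in $K^Y$, suppose that all actions satisfy~\eqref{eq:ne} on the interval $[a,u]$, and let $z=\mu((f\sqcup a)\sqcap u)$. There are $p\in P_K$ and $D$ such that, for every $v\in[a,u]$, the pair $(p,D)$ is a guide at $v$ and $p\le v$ implies $z\le v$.
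\end{lemmarep}

\begin{proof}
Apply Lemma~\ref{le:ties} to $g=(f\sqcup a)\sqcap u$ and $S_1=\{y\mid z(y)>a(y)\}$, and put $p=\tilde z$. From $g(z-1_{S_i})(y_i)=z(y_i)>a(y_i)$ we obtain an action $D(y_i)$ with $D(y_i)(z-1_{S_i})\ge z(y_i)$. Choose the other actions of $D$ arbitrarily.

Let $v\in[a,u]$. By integrality, $p\le v$ if and only if $z\le v$. If this fails, then $t=\max(z-v)\ge1$ is attained only in $S_1$, and $\Top(p,v)=\{y_i\}$ as in Lemma~\ref{le:ties}. Both $v$ and $z-1_{S_i}$ lie in $[a,u]$, so~\eqref{eq:ne} gives
\[
D(y_i)(v)\ge D(y_i)(z-1_{S_i})-(t-1)\ge z(y_i)-t+1=v(y_i)+1 .\qedhere
\]
\end{proof}

\begin{theoremrep}[least fixpoint, from below, on finite chains]
\label{th:finite}
Let $H$ be a max-decomposition of $f\colon K^Y\to K^Y$ with $s$ jumps. Repeating $\Sweep(P_K)$ until no action is improving computes $\mu f$ with at most
\[
(2s+1)(m-n)\big(1+n(n+1)\ln(nk+k+1)\big)
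\]
switches. The rule need not know $s$ or the cells.
\end{theoremrep}

\begin{proof}
Since $|P_K|=(nk+k+1)^n$, by Theorem~\ref{th:sweep} it suffices to bound the number of sweeps by $2s+1$. Let a sweep start at $a$, in a cell $Q$ with greatest element $u$, and take $z$ as in Lemma~\ref{le:guide-finite}. If the sweep stays in $Q$, it ends with a value $v\ge z$. Note that $z\le\mu f$, because $\mu f$ is a pre-fixpoint of $(f\sqcup a)\sqcap u$. Moreover, if $f(z)\le u$, then $z=f(z)\sqcup a$ is a pre-fixpoint of $f$, and so $z=\mu f$.

If $\mu f\in Q$, the sweep stays in $Q$ and $f(z)\le\mu f\le u$. So it ends at $\mu f$.

If $\mu f\notin Q$, then $f(z)\not\le u$, and there are $y$ and $h\in H(y)$ with $h(z)>u(y)$. Suppose that this sweep and the next both stay in $Q$. Let $p=(u(y)+1)1_{\{y\}}\in P_K$ and $D(y)=h$. Every value $v$ of the second sweep lies in $[z,u]$, so $\Top(p,v)=\{y\}$ and $h(v)\ge h(z)>v(y)$. Thus $(p,D)$ is a guide throughout, and the second sweep ends with $v(y)>u(y)$. This is a contradiction.

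Values increase, so the cell changes at most $s$ times. Each cell but the last accounts for at most two sweeps, and the last for at most one.
\end{proof}

\begin{example}
The linear dependence on $s$ cannot be avoided. Take one position with two actions $h_0,h_1$, where $h_i(c)=c$ if $c\equiv i\pmod2$, and $h_i(c)=\min\{c+1,k\}$ otherwise. Here $s\le k$ and $\mu f=k$. Every switch raises the value by exactly $1$, so every rule needs at least $k-1$ switches. Observe also that $f(c)=\min\{c+1,k\}$ is non-expansive, while $\mu h_0=0$ and $\mu h_1=1$. So the theorem from below in~\cite{BEKP} has to be read, as in its proof, with all actions non-expansive and not just $f$.
\end{example}

\subsection{Strategy iteration from below: the unit interval}

Let $\M=[0,1]$ and let $H$ be non-expansive. Charging a small tax at each step produces enough slack to round a fixpoint to a grid.

\begin{lemmarep}[guides on the unit interval]
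\label{le:guide-real}
Let $a\in[0,1]^Y$, $\varepsilon>0$ and $q=\mu((f\ominus\varepsilon)\sqcup a)$. Let $p$ be the least vector in $a+\varepsilon\N^Y$ above $q$. There is a strategy $D$ such that $(p,D)$ is a guide at every $v\ge a$.
\end{lemmarep}

\begin{proof}
Choose $D$ with $f_D(q)=f(q)$. Let $v\ge a$, $t=\max(p-v)>0$ and $y\in\Top(p,v)$. Then $p(y)>a(y)$, hence $q(y)>a(y)$, and so $D(y)(q)=q(y)+\varepsilon>p(y)$. Since $q\le p\le v+t$, \eqref{eq:ne} gives $D(y)(v)\ge D(y)(q)-t>p(y)-t=v(y)$.
\end{proof}

Call $\varepsilon\in(0,\frac12]$ a \emph{margin} of $H$ if $\mu(f\ominus\varepsilon)\le\mu f_C$ holds only when $\mu f_C=\mu f$. In words, optimal play under tax $\varepsilon$ still beats each non-optimal strategy at some position.

\begin{theoremrep}[least fixpoint, from below, on the unit interval]
\label{th:margin}
Every non-expansive $H$ has a margin. Run $\Sweep(P_j)$ for $j=0,1,\dots$ until no action is improving, where $P_j$ is the grid of step $2^{-2^j}$ in $[0,1]^Y$. For every margin $\varepsilon$, this computes $\mu f$ with $O(mn^2\log(1/\varepsilon))$ switches.
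\end{theoremrep}

\begin{proof}
As $\varepsilon$ decreases to $0$, the vectors $q_\varepsilon=\mu(f\ominus\varepsilon)\le\mu f$ increase to a limit $q$. Since $f(q_\varepsilon)\le q_\varepsilon+\varepsilon$ and $f$ is continuous, $f(q)\le q$. Hence $q=\mu f$. There are finitely many strategies, so every sufficiently small $\varepsilon$ is a margin.

Let $\varepsilon$ be a margin and let $j$ be least with $\varepsilon'=2^{-2^j}\le\varepsilon$. By Lemma~\ref{le:guide-real} with $a=0$ and Theorem~\ref{th:sweep}, sweep $j$ ends with a value $\mu f_C\ge q_{\varepsilon'}\ge q_\varepsilon$. This value is $\mu f$. Sweep $i$ makes $O(mn^22^i)$ switches, and $2^j\le2\log_2(1/\varepsilon)$.
\end{proof}

The margin depends on the size of the payoffs. We can remove this dependence by adapting the grid to the current error and discarding one action per sweep, as Ye~\cite{Ye} and Hansen, Miltersen and Zwick~\cite{HMZ} do for blocks of iterations. Say that $H$ has \emph{horizon} $T\in\N$, $T\ge1$, if for all strategies $C$ and all $a,b\in[0,1]^Y$
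\[
\norm{f_C^T(b)\ominus f_C^T(a)}\le\tfrac12\norm{b\ominus a}.
\]

\begin{theoremrep}[least fixpoint, from below, with a horizon]
\label{th:horizon}
Let $H$ be non-expansive with horizon $T$. While the current value $a$ has $r=\norm{f(a)\ominus a}>0$, run $\Sweep(P)$ with $P=a+\frac r{5T^2}\{0,\dots,10T^3\}^Y$. This computes $\mu f$ with at most
\[
(m-n)^2\big(1+n(n+1)\ln(10T^3+1)\big)
\]
switches.
\end{theoremrep}

\begin{proof}
For every strategy $C$, every $b\in[0,1]^Y$ and every $\eta\ge0$ we claim
\begin{equation}\label{eq:error}
f_C(b)\le b+\eta\ \Rightarrow\ \mu f_C\le b+2T\eta,\qquad
b\le f_C(b)+\eta\ \Rightarrow\ b\le\mu f_C+2T\eta .
\end{equation}
In the first case, \eqref{eq:ne} gives $f_C^T(b)\le b+T\eta$, so $\norm{\mu f_C\ominus b}\le\frac12\norm{\mu f_C\ominus b}+T\eta$. The second case is symmetric. In particular $f_C$ has only one fixpoint. Put $z=\mu f$ and choose $D$ with $f_D(z)=z$. Then $z=\mu f_D$, and as $f_D\le f$,
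\begin{equation}\label{eq:error-f}
f(b)\le b+\eta\ \Rightarrow\ z\le b+2T\eta .
\end{equation}

Consider a sweep that starts from $C$ and $a=\mu f_C$, and put $\varepsilon=r/(5T^2)$. From $f(a)\le z$ and~\eqref{eq:error-f} we get $r\le\norm{z\ominus a}\le2Tr=10T^3\varepsilon$. The vector $q$ of Lemma~\ref{le:guide-real} lies in $[a,z]$, so its rounding $p$ belongs to $P$. Hence the final value $v$ is at least $q$. Since $f(q)\le q+\varepsilon$, \eqref{eq:error-f} yields
\[
v\ge z-2T\varepsilon=z-\frac{2r}{5T}.
\]
On the other hand, the second part of~\eqref{eq:error} gives $r\le\norm{z\ominus a}\le2T\norm{z\ominus f_C(z)}$. So $C(y)(z)\le z(y)-r/(2T)$ for some $y$. Every strategy $C'$ with $C'(y)=C(y)$ then satisfies
\[
\mu f_{C'}(y)\le C(y)(z)\le z(y)-\frac r{2T}<v(y).
\]
Thus the action $C(y)$ is not in use at the end of the sweep, and is never used again. Different sweeps discard different actions, and the $n$ current actions are never among those discarded. So there are at most $m-n$ sweeps, and Theorem~\ref{th:sweep} gives the bound.
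\end{proof}

If $T$ is unknown, one tries $T=2,4,16,256,\dots$, with $m$ sweeps each. This costs only a constant factor.

\subsection{A bound without numerical parameters}

Instead of fixing the candidates in advance, we can take all real vectors as candidates and classify them by how many actions they still allow at each position. The key observation is that the candidates in a maximal class allow almost the same actions, so that they can be refuted together.

\begin{theoremrep}[least fixpoint, from below, on any chain]
\label{th:free}
Let $H$ be a non-expansive max-decomposition over any complete MV-chain. There is a deterministic rule, depending only on the values visited and their improving actions, that computes $\mu f$ with at most $nd\,(1+2n\ln d)^n$ switches.
\end{theoremrep}

\begin{proof}
Give $*$ a single formal action that is never improving. For $x\in\R^{Y_*}$ and $y\in Y_*$, let $A_y(x)$ be the set of actions at $y$ that were improving at every visited value $v$ with $y\in\Top(x,v)$. These sets shrink over time. They depend only on the sets $\Top(x,v)$, so at any moment there are finitely many kinds of $x$ to consider.

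Put $\rho=2n/(2n-1)$. For a \emph{profile} $\beta\in\N^Y$ let
\[
X_\beta=\{x\mid A_*(x)\neq\emptyset\text{ and }|A_y(x)|\ge\rho^{\beta(y)}\text{ for all }y\in Y\}.
\]
Call $\beta$ \emph{alive} if $X_\beta\neq\emptyset$. Since $\ln\rho\ge1/(2n)$, at most $(1+2n\ln d)^n$ profiles are ever alive, and a dead profile stays dead.

\emph{The profile $0$ is alive until $\mu f$ is reached.} There is a pair $(p,D)$ that is a guide at every value and such that $p\le\mu f_C$ only if $\mu f_C=\mu f$. On $K$ it comes from Lemma~\ref{le:guide-finite} with $a=0$ and $u=k$. On $[0,1]$ it comes from Lemma~\ref{le:guide-real} with $a=0$ and $\varepsilon$ a margin. As long as $\mu f$ has not been visited, $A_*(p)\neq\emptyset$ and $D(y)\in A_y(p)$ for all $y\in Y$.

It therefore suffices to kill one living profile with at most $nd$ switches. Choose a maximal living profile $\beta$ and put $U_y=\bigcup_{x\in X_\beta}A_y(x)$ for $y\in Y$.

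\emph{We have $|U_y|<\rho^{\beta(y)+1}$.} By~\eqref{eq:trans}, $i\in\Top(x,x'')$ implies $A_i(x)\subseteq A_i(x'')$. Given $x,x'\in X_\beta$, let $x''=(x-x(y))\sqcup(x'-x'(y))$. Each $i\in Y_*$ lies in $\Top(x,x'')$ or in $\Top(x',x'')$, and $y$ lies in both. So $x''\in X_\beta$ and $A_y(x'')\supseteq A_y(x)\cup A_y(x')$. Repeating this finitely often gives an element of $X_\beta$ whose set $A_y$ is all of $U_y$. The claim follows from the maximality of $\beta$.

\emph{Killing $\beta$.} Let $D_1,\dots,D_d$ be strategies such that, for each $y$, the sequence $D_j(y)$ runs cyclically through $U_y$. For $j=1,\dots,d$ in turn, switch to actions of $D_j$ as long as one of them is improving. This takes at most $n$ switches, since a current action is never improving. It ends at a value $v_j$ at which no action of $D_j$ is improving.

Suppose that some $x$ belongs to $X_\beta$ afterwards. It also did so before, and hence $A_y(x)\subseteq U_y$ for all $y\in Y$. No set $\Top(x,v_j)$ contains $*$, so some $y\in Y$ lies in at least $d/n$ of them. Each action of $U_y$ occurs at most $\lceil d/|U_y|\rceil\le2d/|U_y|$ times among the $D_j(y)$. So at least $|U_y|/(2n)$ actions of $U_y$ are missing from $A_y(x)$, and
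\[
|A_y(x)|\le\Big(1-\frac1{2n}\Big)|U_y|<\rho^{\beta(y)} .
\]
This contradicts $x\in X_\beta$.
\end{proof}

\begin{remark}
For fixed $n$ this bound is optimal up to a factor polylogarithmic in $d$, among deterministic rules with the same information. Indeed, take one position with $d$ constant actions over $[0,1]$, and let the $j$-th action used by the rule have value $j/d$. All unused actions are then improving, so the rule makes $d-1$ switches.
\end{remark}

\subsection{Strategy iteration from above}
\label{se:above}

Now let $H$ be a non-expansive min-decomposition and $v=\mu f_C$. If $H$ has a horizon, all fixpoints are unique, and complementing the chain turns Theorem~\ref{th:horizon} into the same bound for the algorithm from above of~\cite{BEKP}.

In general that algorithm can stop at a fixpoint that is not the least, and needs an extra step to escape from it. On a finite chain a single sweep can take care of this too, if we allow switches that keep the value unchanged. Apply Lemma~\ref{le:ties} to $g=f_C$ and $S_1=\{y\mid v(y)>0\}$, obtaining $y_1,\dots,y_r$ and $\tilde v$. Call $h\in H(y_i)$ \emph{admissible} at $v$ if $h(v-1_{S_i})<v(y_i)$. No action at a position outside $S_1$ is admissible. The rule now evaluates actions at vectors $v-1_S$, as do the approximations used for the escape step in~\cite{BEKP}.

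Modify \Sweep{} as follows. In (a), take $x$ such that $-x$ is a probe for $-P$. In (b), use $\Top(\tilde v,x)$. In (c), reject the actions that are not admissible. In (d), the new value is $\mu f_{C'}$. In (e), use $\Top(x,p)$.

\begin{theoremrep}[least fixpoint, from above, on finite chains]
\label{th:above}
Let $H$ be a non-expansive min-decomposition of $f\colon K^Y\to K^Y$. During the modified $\Sweep(K^Y)$ the values never increase. It ends at $\mu f$, after at most $(m-n)(1+n(n+1)\ln(k+1))$ switches.
\end{theoremrep}

\begin{proof}
An admissible $h\in H(y_i)$ has $h(v)\le h(v-1_{S_i})+1\le v(y_i)$. So $v$ is a pre-fixpoint of $f_{C'}$ and the new value is at most $v$. All values are at least $z=\mu f$, since $f\le f_C$. By Lemma~\ref{le:ties} a current action is never admissible, and $\Top(-p,-x)=\Top(x,p)$. Hence the switches are counted exactly as in Theorem~\ref{th:sweep}.

Choose $D$ with $f_D(z)=z$, and consider the round that removes $z$ from $P$. By~\eqref{eq:trans}, there are a visited value $v$ and $y\in\Top(\tilde v,z)$ such that $y=*$ or $D(y)$ is not admissible at $v$. Suppose that $v\neq z$ and put $t=\max(v-z)\ge1$. Lemma~\ref{le:ties} gives $y=y_i$ for some $i$, with $v-1_{S_i}\le z+t-1$ and $v(y_i)=z(y_i)+t$. Then
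\[
D(y_i)(v-1_{S_i})\le z(y_i)+t-1<v(y_i),
\]
so $D(y)$ is admissible, a contradiction. Hence $v=z$, and all later values equal $z$.
\end{proof}

\section{Application: energy games}
\label{se:energy}

Consider a game graph with states $V$, edges $E$ and integer weights $w$ of absolute value at most $W$, in which every state has a successor. Player \Min{} tries to keep the accumulated energy non-negative. Once the game has been transformed to have finite values, the least sufficient initial energy is the least fixpoint of a function on $K^V$ with $k=O(nW)$~\cite{BEKP}. An edge $(u,u')$ contributes
\[
e_{u,u'}(a)=\min\{\max\{a(u')-w(u,u'),0\},k\}.
\]
At a state of \Max{} the actions are the functions $e_{u,u'}$. At a state of \Min{} the only action is their minimum. All actions are non-expansive, so Theorem~\ref{th:finite} gives an optimal strategy for \Max{} after $O(|E|n^2\log(nW))$ switches.

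Now suppose that the stored energy is capped at $b$, which is the lower-weak-upper-bound problem of~\cite{BFLMS}, treated by strategy improvement in~\cite{BC}. It is noted in~\cite{BEKP} that this problem lies outside their theory. Take $k=b+1$ and let $k$ stand for infinity. The only change is that $e_{u,u'}(a)=k$ whenever $a(u')=k$. On each cell of $J=V\times\{k\}$, every $e_{u,u'}$ is constant or non-expansive. So there are $n$ jumps, and Theorem~\ref{th:finite} gives the least fixpoint after $O(|E|n^3\log(nk))$ switches.

\section{Application: stochastic games}
\label{se:stochastic}

Suppose that every $f_C$ is a contraction with factor $\gamma$ in the supremum norm, as in discounted games. By monotonicity $\norm{f_C(b)\ominus f_C(a)}\le\gamma\norm{b\ominus a}$, so $\lceil1/(1-\gamma)\rceil$ is a horizon. Theorem~\ref{th:horizon} gives
\[
O\Big(m^2n^2\log\frac2{1-\gamma}\Big)
\]
switches. This is logarithmic in $1/(1-\gamma)$ and independent of the rewards. The actions need not be piecewise affine: each may be, for instance, a minimum over an infinite set of transition distributions.

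For a stopping simple stochastic game, let $\theta$ be the least positive transition probability. Whatever the players do, a sink is reached within $n-1$ moves with probability at least $\theta^n$. So $f_C^n$ contracts by the factor $1-\theta^n$, and $n\lceil\theta^{-n}\rceil$ is a horizon. We obtain $O(m^2n^3\log(2/\theta))$ switches, from below or from above, for arbitrary real payoffs. For games that are not stopping, Theorems~\ref{th:margin} and~\ref{th:free} still apply.

\section{Conclusion}
\label{se:conclusion}

In the framework of~\cite{BEKP}, the values produced by strategy iteration carry enough information to steer it to the least fixpoint in a weakly polynomial number of steps. On finite chains this remains true for monotone actions with polynomially many jumps.

Most earlier rules use less information. Natural deterministic rules need exponentially many steps on some games~\cite{Friedmann}. The randomised subexponential rules, from Ludwig~\cite{Ludwig} to Zwick~\cite{Zwick} and Hansen and Zwick~\cite{HZ}, look only at which switches are improving. They work on all acyclic unique sink orientations, where a polynomial bound is open, and our results do not settle that problem. For a fixed number $n$ of positions, the deterministic bound of~\cite{Barba} for such orientations is $O(d^{\lceil n/2\rceil})$. Theorem~\ref{th:free} uses the values to bring the exponent down to $1+o(1)$. Policy iteration for least fixpoints of non-expansive maps had been studied before~\cite{BEKP} by Adj\'e, Gaubert and Goubault~\cite{AGG}.

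The closest work in method is that of Chen, Li and Yannakakis~\cite{CLY}, who find approximate fixpoints with polynomially many evaluations at balanced points. Haslebacher, Lill, Schnider and Weber~\cite{HLSW} recast this in terms of centerpoints. The running time was brought down to quasi-polynomial by Soleymani and Farina~\cite{SF} and to polynomial by OpenAI~\cite{OpenAI}; see Fearnley's exposition~\cite{Fearnley}. These algorithms solve the usual games without strategy iteration. They need, at a point of their choice, the direction in which $f$ moves every coordinate. A round of \Sweep{} obtains information about one coordinate of its probe, and does so through improving switches alone.

Two questions remain. One is whether our rules can be made to run in polynomial time, for instance by adapting~\cite{OpenAI} to this weaker feedback. The other is whether some rule needs only polynomially many switches in $n$ and $m$ on $[0,1]$. The difficulty is that successive values may cluster at finer and finer scales, so that no finite set of candidates chosen in advance need contain a guide that leads to $\mu f$.

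\end{document}
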